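\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\K{\mathcal{K}}
\def\e{\epsilon}
\def\ga{\mathsf{a}}
\def\gb{\mathsf{b}}

\title[Minimax sequences and the energy identity]{\bf Minimax sequences of $\alpha$-harmonic maps for which the energy identity fails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a closed Riemannian manifold $N$, one homotopy class of families of maps from $S^2$ into $N$, and exponents $\alpha_k\to1$ such that every sequence of $\alpha_k$-harmonic maps realizing the minimax values of this class violates the energy identity. Every infinite finitely presented group occurs as $\pi_1(N)$, and no finite group does.
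\end{abstract}

\section{\bf Introduction}

Let $(\Sigma,g)$ be a closed Riemann surface and $(N,h)\subset\R^K$ a closed connected Riemannian manifold. For $\alpha>1$ put
$$E(u)=\frac12\int_\Sigma|\nabla u|^2,\qquad E_\alpha(u)=\frac12\int_\Sigma\{(1+|\nabla u|^2)^\alpha-1\}.$$
An $\alpha$-harmonic map is a critical point of $E_\alpha$ on $W^{1,2\alpha}(\Sigma,N)$. Suppose that $\alpha_k\to1$ and that $u_k$ are $\alpha_k$-harmonic with $E_{\alpha_k}(u_k)$ bounded. By the work of Sacks and Uhlenbeck \cite{SU}, a subsequence splits into a harmonic weak limit $u_0$ and finitely many bubbles $v^i:S^2\to N$. The \emph{energy identity} is the assertion that, along every such subsequence,
\begin{equation}\label{EI}
\lim_{k\to\infty}E_{\alpha_k}(u_k)=E(u_0)+\sum_iE(v^i).
\end{equation}
It holds for round spheres \cite{LZ} and for homogeneous targets \cite{BR}. In general, the difference of the two sides is determined by the blow-up radii \cite{LW1,DL}.

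The sequences used in existence theory come from a variational problem which is fixed before $\alpha$ is chosen. Let $A$ be a closed connected manifold and $H$ a homotopy class of maps $\Sigma\times A\to N$. A \emph{family in $H$} is a continuous map $a\mapsto u_a$ from $A$ to $W^{1,2\alpha}(\Sigma,N)$ which represents $H$. Set
$$\beta_\alpha=\beta_\alpha(H)=\inf_{(u_a)\in H}\ \max_{a\in A}E_\alpha(u_a).$$
Families which are smooth on $\Sigma\times A$ are dense, so they give the same value. Let $\K_\alpha=\K_\alpha(H)$ be the set of $\alpha$-harmonic maps which are homotopic to the maps $u_a$ and have $E_\alpha=\beta_\alpha$. It is non-empty by the Palais--Smale condition.

If $A$ is a point, then $\K_\alpha$ consists of minimizers, and Chen and Tian \cite{CT} proved \eqref{EI} for every sequence $\alpha_k\to1$; see also \cite{DK}. For general $A$, Lamm \cite{La} proved \eqref{EI} for \emph{suitably chosen} $\alpha_k\to1$ and $u_k\in\K_{\alpha_k}$, and so recovered a theorem of Jost \cite{J}. The choice is made by Struwe's monotonicity trick, which is also the method of the recent paper \cite{DL}.

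Li and Wang \cite{LW2} showed that \eqref{EI} can fail. Their target is the connected sum of two $3$-tori, and their maps minimize $E_{\alpha_k}$ in homotopy classes which change with $k$. This leaves open whether energy can be lost in one fixed minimax problem, and whether the choice of the exponents in Lamm's theorem is needed. Our main result answers both questions.

\begin{thm}\label{main}
Let $\Sigma$ be the round unit sphere and $A=S^2$. Let $M$ be any closed connected manifold with infinite fundamental group, and let
$$N=M\times S^8\times S^2\times S^2\times S^2.$$
There exist a smooth metric $h$ on $N$, a class $H$, a constant $c>0$ and an open set $\mathcal A\subset(1,\infty)$ with $\inf\mathcal A=1$, with the following property. For every sequence $\alpha_k\to1$ in $\mathcal A$ and every choice of $u_k\in\K_{\alpha_k}(H)$, the weak limit and the bubbles of any subsequence satisfy
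$$E(u_0)+\sum_iE(v^i)\le\lim_{k\to\infty}E_{\alpha_k}(u_k)-c.$$
For a suitable closed manifold $N$, the same is true with $A=S^1$.
\end{thm}

In particular the $u_k$ are all homotopic, and no selection among the minimax critical points restores \eqref{EI}. By \cite{CT}, one parameter is the least possible number. The hypothesis on the fundamental group is also optimal.

\begin{thm}\label{finite}
Assume that $\pi_1(N)$ is finite, and let $\Sigma$, $h$, $A$, $H$ be arbitrary. One can choose $u_\alpha\in\K_\alpha(H)$ for all $\alpha$ near $1$ so that $\{u_{\alpha_k}\}$ satisfies \eqref{EI} for every sequence $\alpha_k\to1$. If the $\alpha_k$ avoid a certain null set, every choice of $u_k\in\K_{\alpha_k}(H)$ satisfies \eqref{EI}.
\end{thm}

The role of a finite fundamental group was found earlier. Moore \cite{Mo} treated minimax sequences in such targets by bounding the lengths of the limiting geodesics; see the account in \cite{La}. Gao and Zhu \cite[Theorem 4.1.4]{GZ} state an energy identity for such targets under a Morse index bound. We give a different proof, in the form needed here, which uses neither limiting geodesics nor the index.

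Every finitely presented group is the fundamental group of a closed manifold. The two theorems therefore give the following.

\begin{cor}
A finitely presented group $G$ is finite if and only if, for every closed Riemannian manifold $N$ with $\pi_1(N)\cong G$, every class $H$ and every sequence $\alpha_k\to1$, some sequence $u_k\in\K_{\alpha_k}(H)$ satisfies the energy identity.
\end{cor}

In our examples, a map of low energy consists of two spheres moving in two potentials. The first sphere stays in a well. The second has to cross a ridge, and to cross it at nearly the least height it must also travel far in the universal cover. This trip pulls out a logarithmic neck, as in \cite{DK,LW2}. As a result, $\beta_\alpha$ exceeds an explicit function by a positive amount which, along a sequence, is smaller than every power of $\alpha-1$. We show that the energy identity would force a polynomial lower bound for this amount.

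Section 2 contains the analytic tools. Theorems \ref{main} and \ref{finite} are proved in Sections 3 and 4.

\section{\bf $\alpha$-harmonic maps and minimax values}

We write $\e=\alpha-1$, $e_\alpha(z)=\frac12((1+z)^\alpha-1)$, $\omega=(1+|\nabla u|^2)^\e$ and $S_\alpha=E_\alpha-E$. Then
\begin{equation}\label{S}
\begin{split}
0\le S_\alpha(u)&=\frac12\int(1+|\nabla u|^2)(\omega-1)\\
&\le\frac12\int(1+|\nabla u|^2)\,\omega\log\omega=\e\,\partial_\alpha E_\alpha(u).
\end{split}
\end{equation}

In Section 4 we need a functional which counts the weak limit and the bubbles but not the necks. Fix an energy bound $\Lambda$, and let $(u^*h)^\circ$ be the trace-free part of $u^*h$. Take a smooth $\chi_0:\R\to[0,1]$ which is $1$ below $\frac1{100}$ and $0$ above $\frac1{50}$, and put
$$B(u)=\int_\Sigma b(\nabla u),\qquad b(\nabla u)=\frac12|\nabla u|^2\,\chi_0\Big(\frac{|(u^*h)^\circ|^2}{(R_0+|\nabla u|^2)^2}\Big).$$
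A harmonic map $u:\Sigma\to N$ with $E(u)\le\Lambda$ has holomorphic Hopf differential, so $|(u^*h)^\circ|\le C\Lambda$. We fix $R_0$ so large that $B(u)=E(u)$ for all these maps. The function $b(p)$ is homogeneous of degree two in $(p,\sqrt{R_0})$, and it vanishes when $p$ is large and nearly of rank one. Hence, for every unit tangent vector $\tau$,
\begin{equation}\label{b}
|b_{pp}|\le C,\qquad|p\cdot b_p-2b|\le C,\qquad b(p)\le C(1+|p(\tau)|^2).
\end{equation}

Fix $\alpha_0>1$ close to $1$. For $1<\alpha<\alpha_0$, $0<s\le1$ and small $|\mu|,|\mu'|$, consider
\begin{equation}\label{pert}
E_\alpha+sE_{\alpha_0}\ \text{ on }W^{1,2\alpha_0},\qquad E_\alpha+\mu E+\mu'B\ \text{ on }W^{1,2\alpha}.
\end{equation}
The integrands $L(\nabla u)$ are smooth, depend only on $u^*h$, and have growth greater than two. Moreover $L_{pp}$ is a positive scalar times $I+O(\eta)$, where $\eta=\alpha_0-1$ in the first case and $\eta=\e+|\mu|+|\mu'|$ in the second. The arguments of \cite[\S\S2--3]{SU} therefore apply to them and give the following.

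\begin{thm}[Sacks--Uhlenbeck]
The functionals \eqref{pert} satisfy the Palais--Smale condition. Their critical points are smooth, and their tension fields are bounded pointwise by $C\eta|\nabla^2u|$. In particular
\begin{equation}\label{ineq}
|\Delta u|\le C\eta|\nabla^2u|+C|\nabla u|^2.
\end{equation}
There is $\e_0>0$ such that, if a critical point has energy less than $\e_0$ on a small disk, then after rescaling this disk to $D_1$,
\begin{equation}\label{reg}
\|\nabla u\|_{W^{1,4}(D_{1/2})}\le C\|\nabla u\|_{L^2(D_1)}.
\end{equation}
\end{thm}

For $\mu_k=\mu_k'=0$, part (2) of the next lemma is the criterion of \cite{La,LW1}.

\begin{lem}\label{neck}
Let $u_k$ be critical for $E_{\alpha_k}+\mu_kE+\mu_k'B$, where $\alpha_k\to1$, $\mu_k,\mu_k'\to0$ and $E_{\alpha_k}(u_k)\le\Lambda$. A subsequence splits into a harmonic map $u_0$ and harmonic spheres $v^i$, and along it:
\begin{enumerate}
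\item $B(u_k)\to E(u_0)+\sum E(v^i)$;
\item if $S_{\alpha_k}(u_k)\to0$, then $\max\omega\to1$, the necks carry no energy in the limit, and \eqref{EI} holds.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{reg}, the usual bubble decomposition \cite{DT,LW1} applies, and the limits are harmonic because $\eta\to0$. Outside finitely many necks, the rescaled maps converge in $C^1$. Write a neck conformally as $[t_1,t_2]\times S^1$, with $|x|=e^{-t}$. On it $\sup|\nabla u_k|=o(1)$, where we first let $k\to\infty$ and then shorten the neck at both ends. Summing \eqref{reg} along the neck bounds $\|\nabla^2u_k\|_{L^2}$, so \eqref{ineq} gives $\|\Delta u_k\|_{L^2}=o(1)$. Let $\bar u_k(t)$ be the mean over $S^1$. Integration by parts and the Poincar\'e inequality give
$$\int|\partial_\vartheta u_k|^2\le\int|\nabla(u_k-\bar u_k)|^2\le\|\Delta u_k\|_{L^2}\|\partial_\vartheta u_k\|_{L^2}+o(1)=o(1).$$
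By \eqref{b}, the necks do not contribute to $\lim B(u_k)$. The bubbles are conformal and $B(u_0)=E(u_0)$, so (1) follows.

For (2), we may assume that $\rho_k=1/\max|\nabla u_k|\to0$. By \eqref{reg}, $|\nabla u_k|\ge1/(2\rho_k)$ on a ball of radius $c\rho_k$. Hence $S_{\alpha_k}(u_k)\ge c'((2\rho_k)^{-2\e_k}-1)$, and $\e_k\log\rho_k\to0$. Thus $\max\omega\to1$. Each neck surrounds a bubble, so also $\e_k(t_2-t_1)\to0$.

The stress-energy tensor $T=L_p\otimes du_k-Lg$ is divergence free. It differs from $(u_k^*h)^\circ$ by $o(1)|\nabla u_k|^2$, and $|\mathrm{tr}\,T|\le C\e_ke_{\alpha_k}(|\nabla u_k|^2)+C$ by \eqref{b}. Pairing $T$ with the conformal field $x\cdot\nabla$ on $\{|x|<e^{-t}\}$ yields
$$\int_{\{t\}\times S^1}|\partial_tu_k|^2\le C\int_{\{t\}\times S^1}|\partial_\vartheta u_k|^2+C\e_k+Ce^{-2t}.$$
Integration over $[t_1,t_2]$ proves (2).
\end{proof}

\begin{lem}\label{sard}
Let $\mathcal F(t,u_1,\dots,u_l)=f_0(t)+\sum_i\pm G^i_t(u_i)$, where $f_0$ is smooth and each $G^i_t$ is a Dirichlet energy or an $\alpha$-energy whose exponent and target metric depend smoothly on $t$. For almost every $t$, every critical point of $\mathcal F(t,\cdot)$ with $\mathcal F=0$ satisfies $\partial_t\mathcal F=0$.
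\end{lem}

\begin{proof}
Consider a critical point with $\mathcal F=0$ and $\partial_t\mathcal F\ne0$. In a $C^{2,1/2}$ chart, the Euler--Lagrange operator is smooth and its linearization is elliptic and self-adjoint. The Lyapunov--Schmidt reduction gives a smooth family $U(t,z)$, with $z$ in a finite-dimensional ball, which contains all nearby critical points. Put $f(t,z)=\mathcal F(t,U(t,z))$. At these critical points, $\partial_zf=0$ and $\partial_tf=\partial_t\mathcal F\neq0$. So $\{f=0\}$ is locally a graph $t=\tau(z)$, and the exceptional $t$ are critical values of the smooth function $\tau$. They form a null set by Sard's theorem. The smooth maps form a separable subset of $C^{2,1/2}$, so countably many such neighborhoods suffice.
\end{proof}

\begin{lem}\label{loc}
Let $G$ be a $C^1$ functional on $W^{1,2\alpha}(\Sigma,N)$ which satisfies the Palais--Smale condition and has finite minimax value $\gamma$ over $H$.
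\begin{enumerate}
\item If $(u^j_a)$ are families in $H$ with $\max_aG(u_a^j)\to\gamma$, then there are $a_j$ with $G(u^j_{a_j})\ge\gamma$ such that $u^j_{a_j}$ subconverges to a critical point at level $\gamma$.
\item Let $G_t$ be such functionals, with $\partial_tG_t(u)$ continuous in $(t,u)$ and bounded on sublevel sets, locally uniformly in $t$. Then $\gamma(t)$ is locally Lipschitz. Wherever $\gamma'(t)$ exists, $\gamma'(t)\le\partial_tG_t(u)$ for some critical point $u$ at level $\gamma(t)$ which is homotopic to the maps of the families.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, then for large $j$ the maps $u_a^j$ with $G\ge\gamma$ avoid a fixed neighborhood of the compact critical set at level $\gamma$. The deformation lemma \cite[Chapter II.3]{St} then pushes the whole family below $\gamma$, which is impossible.

In (2), the Lipschitz bound is immediate. Take $\tau_j\downarrow0$ and families with $\max G_{t-\tau_j}\le\gamma(t-\tau_j)+\tau_j^2$. Applying (1) to $G_t$, we find $u_j\to u$ with
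$$\gamma(t)-\gamma(t-\tau_j)\le G_t(u_j)-G_{t-\tau_j}(u_j)+\tau_j^2.$$
Divide by $\tau_j$ and pass to the limit.
\end{proof}

\begin{lem}\label{beta}
The function $\beta_\alpha$ is locally Lipschitz on $(1,\alpha_0)$. The minimum
$$m(\alpha)=\min_{\K_\alpha}S_\alpha$$
is attained and is lower semicontinuous in $\alpha$. For almost every $\alpha$, the number $\partial_\alpha E_\alpha(u)$ is the same for all $u\in\K_\alpha$, and it is at least $d\beta_\alpha/d\alpha$.
\end{lem}

\begin{proof}
Let $\alpha$ range over a compact interval in $(1,\alpha_0)$. By H\"older's inequality, maps with bounded $E_\alpha$ have uniformly small energy on small balls. So by \eqref{reg}, the critical points of $E_\alpha+sE_{\alpha_0}$, $0\le s\le1$, with bounded $E_\alpha$ form a precompact set in $C^1$.

The minimax values $\gamma_s(\alpha)$ of these functionals decrease to $\beta_\alpha$ as $s\downarrow0$. For $s>0$, Lemma \ref{loc} gives $0\le\gamma_s'(\alpha)\le\partial_\alpha E_\alpha(u_s)\le C$ for almost every $\alpha$, with $u_s$ critical at level $\gamma_s(\alpha)$. Hence $\beta_\alpha$ is Lipschitz, and compactness gives the assertions on $m$. As $s=1/j\to0$, the limits of $u_s$ lie in $\K_\alpha$. Fatou's lemma therefore gives $d\beta_\alpha/d\alpha\le\max_{\K_\alpha}\partial_\alpha E_\alpha$ almost everywhere. Finally, apply Lemma \ref{sard} to $E_\alpha(u_1)-E_\alpha(u_2)$ with $t=\alpha$.
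\end{proof}

\section{\bf The construction of the counterexamples}

\subsection{Constructing the potential}
Let $X=M\times X'$ be a product of closed connected Riemannian manifolds. Fix $m_0\in M$ and a continuous map $\sigma_0:A\to\{m_0\}\times X'$. We call $\sigma:A\to X$ \emph{admissible} if it is homotopic to $\sigma_0$. Its $M$-component then lifts to the universal cover $\widetilde M$, and we call the diameter of this lift the \emph{spread} of $\sigma$. We look for $F\in C^\infty(X)$ with the following properties.

\begin{enumerate}
\item[(a)] For every $R$ there is $\delta>0$ such that every admissible $\sigma$ with $F\circ\sigma<\delta$ has spread at least $R$.
\item[(b)] For infinitely many integers $k$ there is an admissible map $\sigma_k=(\gamma_k\circ\ell_k,\sigma_k')$ such that $F\circ\sigma_k\le Ce^{-k}$ everywhere and $F\circ\sigma_k\le-1$ where $\ell_k>0$. Here $\ell_k:A\to[0,k]$ is continuous, $\gamma_k:[0,k]\to M$ is $C$-Lipschitz, and $\gamma_k(0)=m_0$.
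\item[(c)] There are $\theta\in(0,1)$ and $c>0$ such that $|\nabla F|\ge c(-F)^\theta$ on $\{-c<F<0\}$.
\end{enumerate}

\begin{lem}\label{F}
Let $K\subset X$ be compact and $\mathcal O$ a neighborhood of $K$. Let $K_k$ be compact sets such that each neighborhood of $K$ contains all but finitely many of them. Let $P\in C^\infty(X)$ be a polynomial in local coordinates near each point of $K$. Then there is a smooth $\rho\ge0$, with zero set $K$ and with $\rho\le Ce^{-k}$ on $K_k$, such that $F=P+\rho$ satisfies {\rm(c)} and $F>1$ outside $\mathcal O$.
\end{lem}

\begin{proof}
A bump function supported in $X\setminus K$ meets only finitely many $K_k$. Summing such functions with small coefficients, we get a smooth $\rho_0\ge0$ with zero set $K$ and $\rho_0\le e^{-k}$ on $K_k$. By the \L ojasiewicz inequality, $|\nabla P|\ge c|P|^\theta$ near $K\cap\{P=0\}$ for some $\theta\in(0,1)$. Put $\rho=L\rho_0^n$, where $1-1/n>\theta$, $L$ is large, and $-1/L$ is a regular value of $\rho_0^n/P$ on $\{P<0\}$. Then the critical points of $F$ at level $0$ lie in $K\cap\{P=0\}$. At nearby points with $F<0$ we have $\rho<|P|$, and so $|\nabla\rho|\le C|P|^{1-1/n}$. Hence $|\nabla F|\ge\frac c2|P|^\theta\ge\frac c2(-F)^\theta$ there.
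\end{proof}

Below, $W$ is a wedge of two circles and $\F=\pi_1(W)$ is free on $\ga,\gb$. The use of small cancellation in the next proof is modelled on Rips \cite{Ri}.

\begin{lem}\label{two}
Let $G=\pi_1(M,m_0)$ be infinite, $X'=S^2\times S^8$, $A=S^2$ and $\sigma_0(a)=(m_0,a,\mathrm{const})$. Then some $F$ satisfies {\rm(a)--(c)}.
\end{lem}

\begin{proof}
\emph{Step 1. A two-complex.} Let $g_1,\dots,g_n$ be a symmetric generating set of $G$. Since $G$ is infinite, there is a sequence $i_1,i_2,\dots$ such that $g_{i_1}\cdots g_{i_k}$ has word length $k$ for every $k$. Name the $2n+1$ words
\begin{equation}\label{words}
\ga\gb^{100j+1}\ga\gb^{100j+2}\cdots\ga\gb^{100j+100},\qquad1\le j\le2n+1,
\end{equation}
as $r$ and $\phi_i(\ga),\phi_i(\gb)$, $1\le i\le n$. This defines maps $\phi_i:W\to W$ and endomorphisms of $\F$. Put $\Phi_k=\phi_{i_1}\circ\dots\circ\phi_{i_k}$.

Form $V$ from $W$ by attaching a disk along $r$ and, for each $i$, a copy of $W\times[0,1]$, glued by $\phi_i$ at $0$ and by the identity at $1$. Let $f_M:V\to M$ send $W$ and the $r$-cell to $m_0$, and send the $i$-th cylinder, through $[0,1]$, to a smooth loop representing $g_i$. Let $f_S:V\to S^2$ collapse the complement of the open $r$-cell to a point $n_0$.

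The covering $\widetilde V=f_M^*\widetilde M$ contains a copy $W_g$ of $W$ for each $g\in G$. For a finite set $Q\subset G$, let $V_Q$ be the largest subcomplex with vertex set $Q$. Whenever $g\in Q$ and $gg_i\notin Q$, attach two disks to $W_g\subset V_Q$ along $\phi_i(\ga)$ and $\phi_i(\gb)$. Then identify all vertices, and call the result $Y_Q$. The map $f_S$ induces a map $Y_Q\to S^2$ which is constant off the $r$-cells. We need two facts.

(i) \emph{$Y_Q$ is aspherical.} Each relator consists of a word \eqref{words} in the letters $\ga_g,\gb_g$ and at most three more letters, and the pair $(j,g)$ determines the relator. A subword $\ga_g\gb_g^l\ga_g$ occurs at most once among the relators and their inverses. So a piece of the relator $(j,g)$ has length at most $300(j+1)+6$, while the relator has length greater than $10^4j+5000$. Thus the presentation is $C'(1/6)$, with no proper powers and no repeated relators. The complex of such a presentation is aspherical \cite{CCH}.

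(ii) \emph{If $k>\mathrm{diam}\,Q$ and $g\in Q$, every loop in $W_g$ conjugate into $\Phi_k(\F)$ bounds a disk in $Y_Q$ which avoids the open $r$-cells.} Indeed, the loop $\phi_i(x)$ in $W_g$ is homotopic through a cylinder to $x$ in $W_{gg_i}$ if $gg_i\in Q$. Otherwise it is killed by the new disks. Since $gg_{i_1}\cdots g_{i_k}\notin Q$, the second case occurs within $k$ steps.

\emph{Step 2. The function $F$.} Let $T_0\subset\R^3$ be a handlebody with spine $W$. By general position, there are genus two handlebodies $T_k\subset\mathrm{int}\,T_{k-1}\setminus W$ whose inclusions induce $\phi_{i_k}$ up to conjugation. Put $T_\infty=\bigcap T_k$ and $\widehat V=V\cup_WT_0$. Let $p:\widehat V\to V$ collapse $T_0$ onto $W$. Embed the polyhedron $\widehat V$ in a closed ball $B^7\subset\R^7$, and identify it with the graph of $(f_Mp,f_Sp)$ in $M\times S^2\times\R^7$. Regard $\R^7\times\R$ as a chart of $S^8$, with last coordinate $s$, and set
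$$K=\big(\widehat V\times\{-1\}\big)\cup\big(T_\infty\times[-1,1]\big)\cup\big(\{(m_0,n_0)\}\times B^7\times\{1\}\big).$$
Let $q$ be a retraction of a neighborhood of $\widehat V$ onto $\widehat V$; we let it ignore the coordinate $s$. Choose $\mathcal O$ so small that $q$ is defined and moves points very little on $\mathcal O\cap\{s\le0\}$, and that the $S^2$-component is close to $n_0$ on $\mathcal O\cap\{s\ge0\}$. Apply Lemma \ref{F} with $P=-s^2$ on $\mathcal O$ and $K_k=T_k\times[-1,1]$.

\emph{Step 3. Property {\rm(b)}.} Take a loop in $T_k$ representing $r\in\pi_1(T_k)$, multiply it by $[-1,1]$, and cap the end $s=1$ in $B^7$. At $s=-1$, deform the loop in $T_0$ to $\Phi_k(r)\subset W$. Slide it through the cylinders $i_1,\dots,i_k$ to $r$, and cap it with the $r$-cell. This defines a sphere $\sigma_k$. With a suitable orientation, its $S^2$-component has degree one. Its $M$-component factors through the path $\gamma_k$ which follows the loops $g_{i_1},\dots,g_{i_k}$. Since $F=-1$ on $\widehat V\times\{-1\}$, (b) holds.

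\emph{Step 4. Property {\rm(a)}.} Suppose that $\sigma$ is admissible, has spread less than $R$, and satisfies $F\circ\sigma<\delta<1$. We may take $\sigma$ smooth and transverse to $\{s=0\}$. Put $\Omega=\sigma^{-1}\{s\le0\}$ and $f=pq\sigma:\Omega\to V$. Since $f_Mf$ is close to the $M$-component of $\sigma$, the map $f$ lifts into $V_Q$ for a finite set $Q$ depending only on $R$. Fix $k>\mathrm{diam}\,Q$.

On $\partial\Omega$ we have $\rho\circ\sigma<\delta$. So $q\sigma(\partial\Omega)\subset T_k$ if $\delta$ is small in terms of $k$. The components of $\Omega$ have genus zero, and by (ii) we can close them up to spheres in $Y_Q$ without using $r$-cells. The degree of the $S^2$-component of $\sigma$ is the sum of the degrees of $f_S$ on these spheres. By (i) it is zero, which contradicts admissibility.
\end{proof}

\begin{lem}\label{one}
Let $M=A=S^1=\R/\Z$, and let $X'=M'\times S^1\times S^4$, where $M'$ is closed and $\pi_1(M')=\F$. Let $\sigma_0$ go once around the circle factor of $X'$. Then some $F$ satisfies {\rm(a)--(c)}.
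\end{lem}

\begin{proof}
Let $L_n=(\Z/2)\wr(\Z/3^n)$ be the finite lamplighter group. It is a quotient of $\F$, in which $\gb$ moves the lighter by one step and $\ga$ switches the lamp at its position. Put $k_n=(3^n+1)/2$ and $g_n=\gb^{k_n}\ga\gb^{-k_n}\in L_n$. The projection $L_{n+1}\to L_n$ sends $g_{n+1}$ to $g_n$. So the inverse limit $Y$ of the Cayley graphs $\Gamma_n$ has two marked points $y_0=(1)_n$ and $y_1=(g_n)_n$.

The space $Y^*=Y\sqcup\bigsqcup\Gamma_n$ is the inverse limit of the graphs $\Gamma_1\sqcup\dots\sqcup\Gamma_n$. It is compact and one-dimensional, so it embeds in $\R^3\times\{0\}\subset\R^3\times\R\subset S^4$. In the coordinates $(y,s)$, on a large ball, let
$$P=s^2(|y-y_0|^2|y-y_1|^2-s).$$
Let $V$ consist of two long vertical segments rising from $y_0$ and $y_1$, a segment joining their tops, and a small copy of $W$ attached to this segment. If the vertical segments are long enough, then $P<0$ on $V\setminus\{y_0,y_1\}$ and $P\le-1$ on this copy of $W$.

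Define a map from $Y^*\cup V$ to $M\times M'\times S^1$, whose fundamental group is $\Z\times\F\times\Z$. On $Y^*$, the first component is $m_0$ and the second is $Y^*\to W\to M'$. The third is the reduction mod $1$ of a continuous function which is $0$ near $y_0$ and $1$ near $y_1$. On $V$, the segments go to the base point, and the two circles go to loops of classes $(0,\ga,0)$ and $(1,\gb,0)$ with linear first components. Identify $Y^*\cup V$ with the graph of this map in $X$.

Let $K=Y\cup V$. For large $n$, let $K_{k_n}$ be the union of $\Gamma_n$ and the short segments from $1,g_n\in\Gamma_n$ to $y_0,y_1$. Apply Lemma \ref{F} with a small $\mathcal O$. To get (b), go from $y_0$ to $y_1$ through $K_{k_n}$ reading the word $\gb^{k_n}\ga\gb^{-k_n}$, and return through $V$ reading its inverse.

For (a), note that $\{F\le0\}\subset Y\cup Z$, where $Z$ is the closure of $\mathcal O\cap\{P<0\}$. The set $Z$ lies in a small neighborhood which retracts to $V$, and $Z\cap Y=\{y_0,y_1\}$. Given $R$, fix $n$ with $k_n>2R+10$. The map $Y\to M'$ lifts to the $L_n$-covering of $M'$, and the two circle components lift to $\R$. These lifts extend to a neighborhood $U$ of $Y$.

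Let $\sigma$ be an admissible loop of spread less than $R$ with $F\circ\sigma<\delta$. If $\delta$ is small, $\sigma$ can pass between the vicinities of $Y$ and $Z$ only near $y_0$ and $y_1$. After a small homotopy, it is therefore a product of paths in $V$ and paths in $U$, all with endpoints in $\{y_0,y_1\}$. A path in $U$ has class $(0,x,e)$, where $e\in\{0,\pm1\}$ and $x=g_n^e$ in $L_n$.

Read the $\F$-component of $\sigma$ in $L_n$. The position of the lighter is the lifted $M$-component, so it stays in $I=[-R-2,R+2]$. The paths in $V$ switch only lamps in $I$. Each path with $e\ne0$ switches one lamp in $k_n+I$, which is disjoint from $I$ mod $3^n$. Since $\sum e=1$, some lamp remains lit. But the $\F$-component of an admissible loop is trivial, a contradiction.
\end{proof}

\subsection{Constructing the manifold $(N,h)$}
From now on $F$ satisfies (a)--(c). Choose an integer $n$ with $1-1/n>\theta$. Let $F_0$ be the $n$-th power of a smooth non-negative function on $M$, with $F_0(m_0)=0$ and $F_0>\max|F|+1$ outside a small ball around $m_0$. We regard $F_0$ as a function on $X$. Define
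$$N=X\times S^2\times S^2,\qquad h=\lambda g_X+(1+\lambda\kappa F_0)g_{S^2}+(1+\kappa F)g_{S^2},$$
where $\kappa>0$ is small and $\lambda\in[1,2]$. Let $H$ be the class of $(z,a)\mapsto(\sigma_0(a),z,z)$.

Write a map $S^2\to N$ as $u=(w,v_1,v_2)$. Using the metrics $g_X$ and $g_{S^2}$ for the components, put
$$d\mu_i=\tfrac12|\nabla v_i|^2dV,\qquad D=E(w)+E(v_1)+E(v_2)-8\pi.$$
Then
\begin{equation}\label{split}
E(u)=8\pi+D+(\lambda-1)E(w)+\lambda\kappa\int F_0(w)\,d\mu_1+\kappa\int F(w)\,d\mu_2.
\end{equation}
For the maps of a family in $H$, both $v_i$ have degree one. So $E(v_i)\ge4\pi$ and $E(w)\le D$.

Embed $X$ isometrically in a Euclidean space, with nearest point projection $\pi_X$. We use the following rigidity theorem \cite[Theorem 2.4]{BMS}, \cite{To}: for every $v:S^2\to S^2$ of degree one there is a M\"obius map $\phi$ with
\begin{equation}\label{rigid}
\int|\nabla(v-\phi)|^2\le C(E(v)-4\pi).
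\end{equation}

\begin{lem}\label{center}
Let $\kappa$ be small, $\deg v_1=\deg v_2=1$ and $E(u)\le8\pi+\kappa$. Then $D\le C\kappa$. If $\bar w_i$ is the $\mu_i$-mean of $w$, then $c_i=\pi_X(\bar w_i)$ is defined, and for $f\in C^2(X)$,
\begin{equation}\label{mean}
\int|w-c_i|^2d\mu_i\le CD,\qquad\Big|\int f(w)\,d\mu_i-4\pi f(c_i)\Big|\le C\|f\|_{C^2}D.
\end{equation}
Here $C$ is independent of $\kappa$ and $\lambda$. The $M$-component of $c_1$ lies in the small ball around $m_0$, and
\begin{equation}\label{lower}
E(u)\ge8\pi+\tfrac12D+\kappa\int F_0(w)\,d\mu_1+4\pi\kappa F(c_2).
\end{equation}
\end{lem}

\begin{proof}
The bound on $D$ follows from \eqref{split}. Apply \eqref{rigid} to $v_i$, and let $w'$ be the mean of $w\circ\phi^{-1}$. The Poincar\'e inequality and conformal invariance give $\int|w-w'|^2|\nabla\phi|^2\le CE(w)$. Since $w$ is bounded and $\frac12|\nabla v_i|^2\le|\nabla\phi|^2+|\nabla(v_i-\phi)|^2$, we get
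$$\int|w-\bar w_i|^2d\mu_i\le\int|w-w'|^2d\mu_i\le CD.$$
This gives the first part of \eqref{mean}. For the second, extend $f$ so that it equals $f\circ\pi_X$ near $X$, and expand it to second order at $\bar w_i$. The linear term integrates to zero. Inserting \eqref{mean} in \eqref{split} gives \eqref{lower} for small $\kappa$. Finally, \eqref{lower} and \eqref{mean} imply $F_0(c_1)\le\max|F|+1$.
\end{proof}

We fix $\kappa$ small enough for this lemma and the next one. Apply Lemma \ref{sard} with $t=\lambda$ to $\sum_{i=1}^lE(u_i)-8\pi$, for every $l$. Since $\partial_\lambda E(u)=E(w)+\kappa\int F_0(w)\,d\mu_1\ge0$, we can fix $\lambda$ with the following property.
\begin{enumerate}
\item[($*$)] If the energies of finitely many harmonic spheres in $(N,h)$ add up to $8\pi$, then on each of them $w$ is constant and $\int F_0(w)\,d\mu_1=0$.
\end{enumerate}

\subsection{The minimax values of the class $H$}
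Put $\Psi_\alpha(t)=2\pi((1+\frac t{2\pi})^\alpha-1)$. Jensen's inequality gives $E_\alpha(u)\ge\Psi_\alpha(E(u))$, with equality if $|\nabla u|$ is constant. Define
$$\varphi(\alpha)=\beta_\alpha(H)-\Psi_\alpha(8\pi).$$

\begin{lem}\label{positive}
$\varphi(\alpha)>0$ for every $\alpha>1$.
\end{lem}

\begin{proof}
Otherwise, for each $\delta\in(0,1)$ there is a family $u_a=(w_a,v_{1,a},v_{2,a})$ in $H$ with $E_\alpha(u_a)\le\Psi_\alpha(8\pi+\kappa\delta)$. Then $E(u_a)\le8\pi+\kappa\delta$. The points $c_i(a)$ depend continuously on $a$, and $F(c_2(a))<\delta$ by \eqref{lower}. We show that $c_2$ is admissible, with spread bounded independently of $\delta$. This contradicts (a).

For $p$ in the unit ball $B^3$, let $\nu_p$ be the pull-back of the normalized area of $S^2$ by a M\"obius transformation of the ball which sends $p$ to $0$. For $p\in S^2$, let $\nu_p$ be the Dirac mass at $p$. Then $\nu_p$ is weakly continuous on $\overline{B^3}$. By the Poincar\'e inequality, the variance of $w_a$ with respect to $\nu_p$ is at most $C\kappa$. Hence
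$$\widehat w(p,a)=\pi_X\Big(\int w_a\,d\nu_p\Big)$$
is a continuous extension of $w$ to $\overline{B^3}\times A$.

By \eqref{rigid}, for each $a$ and $i$ there is $p\in B^3$ with $\|\mu_i-4\pi\nu_p\|<C\sqrt\kappa$ in total variation. This condition is open in $a$. For small $\kappa$, any two such points $p$ have hyperbolic distance less than $1$. Hyperbolic balls are convex in $B^3$, so a partition of unity gives a continuous $p_i(a)$ within distance $1$ of such a point $p$. Since $\nu_{p_i(a)}\le C\nu_p$, we obtain
$$|\widehat w(p_i(a),a)-c_i(a)|\le C\sqrt\kappa.$$
So $c_2$ is homotopic to $\widehat w(z,\cdot)$ for $z\in S^2$, and is admissible. Moreover, the $M$-component of $\widehat w$ lifts to $\widetilde M$.

By Lemma \ref{center}, this lift has bounded diameter on the graph of $p_1$. As $\alpha$ is fixed, the Sobolev embedding places all $w_a$ in a compact subset of $C^0$ which does not depend on $\delta$. The maps $\widehat w(\cdot,a)$ are therefore equicontinuous, and the lift has diameter at most $C(\alpha)$ on each $\overline{B^3}\times\{a\}$. This bounds the spread of $c_2$.
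\end{proof}

\begin{lem}\label{small}
$\varphi(1+k^{-4})\le Ce^{-k}$ for all large $k$ as in {\rm(b)}. In particular, $\beta_\alpha\to8\pi$ as $\alpha\to1$.
\end{lem}

\begin{proof}
Use the stereographic coordinate $z$. Let $\psi(z)$ be $1$ for $|z|\le e^{-2k^3}$, $0$ for $|z|\ge e^{-k^3}$, and linear in $\log|z|$ in between. Choose a continuous $\tau:A\to[0,3k^3]$ which is $0$ where $F\circ\sigma_k\ge-\frac12$ and $3k^3$ where $F\circ\sigma_k\le-1$. The maps
$$u_a(z)=\big(\gamma_k(\ell_k(a)\psi(z)),\ \sigma_k'(a),\ z,\ e^{\tau(a)}z\big)$$
form a family in $H$. Take $\alpha=1+k^{-4}$.

If $\tau(a)=0$, then $\ell_k(a)=0$ and $|\nabla u_a|$ is constant. So
$$E_\alpha(u_a)=\Psi_\alpha\big(8\pi+4\pi\kappa F(\sigma_k(a))\big)\le\Psi_\alpha(8\pi)+Ce^{-k}.$$
Suppose that $\tau(a)>0$. We have $E(w_a)\le Ck^2/k^3$. Also $F_0(w_a)=0$ off a set of $\mu_1$-measure $o(1)$, and $w_a=\sigma_k(a)$ off a set of $\mu_2$-measure $o(1)$. Hence $E(u_a)\le8\pi-2\pi\kappa+o(1)$, uniformly in $a$. Since $|\nabla u_a|\le Ce^{3k^3}$, we have $\omega\le1+o(1)$. So $E_\alpha(u_a)<8\pi$ for large $k$.

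The last assertion follows from Lemma \ref{positive} and the monotonicity of $\beta_\alpha$.
\end{proof}

\begin{lem}\label{slope}
Let $\alpha_k\to1$ and $u_k\in\K_{\alpha_k}$, with $S_{\alpha_k}(u_k)\to0$. Then, for large $k$ and $\alpha=\alpha_k$,
$$\e\,\big(\partial_\alpha E_\alpha(u_k)-\partial_\alpha\Psi_\alpha(8\pi)\big)\le7\varphi(\alpha).$$
\end{lem}

\begin{proof}
We may pass to subsequences, and we drop the index $k$. By Lemma \ref{neck}, $\max\omega\to1$, the necks carry no energy, and the energies of the weak limit and the bubbles add up to $8\pi$. By ($*$), $E(w)\to0$ and $\int F_0(w)\,d\mu_1\to0$. On each limiting sphere $w$ is constant, so $v_1$ and $v_2$ are harmonic maps of $S^2$, with energies in $4\pi\Z$. Since $D\le C\kappa$, it follows that $D\to0$. Now \eqref{split} and \eqref{mean} give $F(c_2)\to0$.

Let $y=1+|\nabla u|^2$, with mean value $\bar y\to5$, and put
$$J=E_\alpha(u)-\Psi_\alpha(E(u))=\frac12\int\big(y^\alpha-\bar y^\alpha-\alpha\bar y^\e(y-\bar y)\big).$$
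Since $(y^\alpha)''\ge\e/y$, the integrand is at least $\e(y\log(y/\bar y)-y+\bar y)$. We have $1\le y\le e^{1/\e}$, and on this range
$$y(y^\e-\bar y^\e)^2\le C\e^2y\log^2(y/\bar y)\le C\e\big(y\log(y/\bar y)-y+\bar y\big).$$
Therefore
\begin{equation}\label{weight}
\int(\omega-\bar y^\e)^2d\mu_2\le CJ.
\end{equation}

We claim that, for large $k$,
\begin{equation}\label{claim}
8\pi-E(u)\le J/4.
\end{equation}
If not, \eqref{lower} shows that $d=-F(c_2)$ is positive and that
$$D+J+\int F_0(w)\,d\mu_1\le Cd.$$
Vary $w$ by the flow of a fixed vector field $\xi$ on $X$, and put $f=\xi F$. Since $u$ is critical and $|\nabla F_0|\le CF_0^{1-1/n}$,
$$\Big|\int\omega f(w)\,d\mu_2\Big|\le CE(w)+C\int|\nabla F_0|(w)\,d\mu_1\le Cd^{1-1/n}.$$
Writing $\omega=\bar y^\e+(\omega-\bar y^\e)$ and using \eqref{mean} and \eqref{weight}, we also have
$$\Big|\int\omega\,(f(w)-f(c_2))\,d\mu_2\Big|\le C(D+\sqrt{JD})\le Cd.$$
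Take finitely many fields $\xi$ which span $TX$. We get $|\nabla F(c_2)|\le Cd^{1-1/n}$. As $d\to0$ and $1-1/n>\theta$, this contradicts (c) and proves \eqref{claim}.

We have $\varphi(\alpha)=J+\Psi_\alpha(E(u))-\Psi_\alpha(8\pi)$, and $1\le\Psi_\alpha'\le2$ near $8\pi$. So \eqref{claim} gives $J\le2\varphi(\alpha)$ and $|E(u)-8\pi|\le\varphi(\alpha)$. The function $3y^\alpha-\e y^\alpha\log y$ has second derivative $\e y^{\alpha-2}(\alpha+1-\alpha\e\log y)$, so it is convex on $[1,e^{1/\e}]$. Jensen's inequality gives
$$\e\,\big(\partial_\alpha E_\alpha(u)-(\partial_\alpha\Psi_\alpha)(E(u))\big)\le3J\le6\varphi(\alpha).$$
Replacing $E(u)$ by $8\pi$ on the left costs at most $C\e\varphi(\alpha)$.
\end{proof}

\subsection{The counterexamples}
\begin{proof}[Proof of Theorem \ref{main}]
Take $F$ from Lemma \ref{two} or Lemma \ref{one}, and define $(N,h)$ and $H$ as above. Suppose that $m(\alpha)\to0$ as $\alpha\to1$. Apply Lemma \ref{slope} to the minimizers of $S_\alpha$ on $\K_\alpha$. Together with Lemma \ref{beta}, it gives
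$$(\alpha-1)\varphi'(\alpha)\le7\varphi(\alpha)$$
for almost every $\alpha$ near $1$. So the locally Lipschitz function $\varphi(\alpha)/(\alpha-1)^7$ is non-increasing there. By Lemma \ref{positive}, $\varphi(\alpha)\ge c(\alpha-1)^7$ near $1$ with $c>0$. This contradicts Lemma \ref{small}.

Hence, for some $c>0$, the set $\mathcal A=\{\alpha\in(1,\alpha_0):m(\alpha)>c\}$ has infimum $1$. It is open by Lemma \ref{beta}. If $\alpha_k\to1$ in $\mathcal A$ and $u_k\in\K_{\alpha_k}$, then
$$E(u_0)+\sum_iE(v^i)\le\liminf_{k\to\infty}E(u_k)\le\lim_{k\to\infty}E_{\alpha_k}(u_k)-c.$$
This proves the theorem.
\end{proof}

\begin{rem}
The identity also fails with $E(u_k)$ in place of $E_{\alpha_k}(u_k)$. Indeed, by \cite[Theorem 1.3]{DL}, the Dirichlet energy lost is half of the $\alpha$-energy lost.
\end{rem}

\section{\bf Targets with finite fundamental group}

In this section $\Sigma$ is arbitrary and $\pi_1(N)$ is finite. We first show that maps with $S_\alpha$ bounded below can be lowered in families, over an arbitrarily small barrier. The room needed to cross this barrier comes from gaps in the set of energies of harmonic maps. That set need not be discrete \cite{LW2}, but it has measure zero by Lemma \ref{sard}.

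\subsection{Shortening the necks}
The first lemma is a weighted form of a familiar curve shortening argument; compare \cite{Gr,NR}.

\begin{lem}\label{curve}
Let $I$ be a compact interval and $\varpi:I\to[1,2]$ continuous. Every $\lambda$-Lipschitz curve $\gamma:I\to N$ can be deformed, with fixed endpoints, to a $C/|I|$-Lipschitz curve. The deformation passes through $C\lambda$-Lipschitz curves and is continuous in $W^{1,p}$ for $p<\infty$. Along it, $\int\varpi|\gamma'|^2$ exceeds its initial value by at most $C\lambda$. Here $C=C(N)$.
\end{lem}

\begin{proof}
We work in the compact universal cover, whose diameter we call $d_0$. Any two $8d_0$-Lipschitz curves on $[0,1]$ with the same endpoints are joined by such a deformation through $C$-Lipschitz curves. This follows from simple connectivity and the Arzel\`a--Ascoli theorem, since uniformly close curves can be joined by interpolation and projection.

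If $|I|\ge4d_0/\lambda$, cut $I$ into intervals $I'$ of length between $4d_0/\lambda$ and $8d_0/\lambda$. On one interval after another, deform $\gamma$ to a shortest geodesic with speed proportional to $1/\varpi$. During this move the energy on $I'$ is at most $C\lambda$. The final curve minimizes the weighted energy on $I'$ and has speed at most $2d_0/|I'|\le\lambda/2$. Repeat with $\lambda/2$ in place of $\lambda$, until $\lambda<4d_0/|I|$.
\end{proof}

\begin{lem}\label{lowering}
Given $\Lambda,s_0,\eta>0$, there are $c_1>0$ and $\alpha_1>1$ such that the following holds for $1<\alpha<\alpha_1$. Let $(u_a)_{a\in A}$ be a smooth family with $E_\alpha(u_a)\le\Lambda$, and let $Z=\{a:S_\alpha(u_a)\ge s_0\}$. Then there is a homotopy $u_a^t$ in $W^{1,2\alpha}(\Sigma,N)$, for $a\in Z$ and $0\le t\le1$, with
$$u^0_a=u_a,\qquad E_\alpha(u_a^t)\le E_\alpha(u_a)+\eta,\qquad E_\alpha(u_a^1)\le E_\alpha(u_a)-c_1.$$
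\end{lem}

\begin{proof}
Fix $\theta\in(0,\frac14)$ with $(e^{2\theta}-1)(\Lambda+|\Sigma|)<s_0/4$, and put $r_*=e^{-\theta/\e}$. Let $\delta>0$ be small. Constants $C,c$ do not depend on $\delta$ or $\e$. Constants $C_\delta$ may depend on $\delta$, and $o(1)$ tends to $0$ uniformly as $\e\to0$ with $\delta$ fixed.

\emph{Step 1. Smoothing.} For $u=u_a$, define $r=r_a(x)$ by $E(u,B_r(x))+r=\delta$. This function is smooth in $(a,x)$ and $1$-Lipschitz in $x$. Embed $\Sigma$ isometrically in $\R^m$. For $0\le s\le\delta$, average the maps
$$x\mapsto u\big(\pi_\Sigma(x+s\,r(x)y)\big)$$
over $y$ in the unit ball of $\R^m$. The inner maps are $(1+C\delta)$-bi-Lipschitz diffeomorphisms. By the Poincar\'e inequality, the average is within $C\sqrt\delta$ of $N$. Projecting to $N$ and using Jensen's inequality, we get a homotopy along which $E$ and $E_\alpha$ increase by at most $C\sqrt\delta$. Its end map $v=v_a$ satisfies
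\begin{equation}\label{grad}
|\nabla v(x)|\le\frac C{\delta r(x)}E\big(u,B_{C\delta r(x)}(x)\big)^{1/2}.
\end{equation}
Let $\Omega=\{r<r_*\}$ and $J=E_\alpha(v,\Omega)$. Outside $\Omega$, the weight $\omega$ of $v$ is at most $e^{2\theta}+o(1)$. Hence $S_\alpha(v)\le s_0/4+J$, and for $a\in Z$,
\begin{equation}\label{smooth}
E_\alpha(v)\le E_\alpha(u)+C\sqrt\delta+\min\{0,J-\tfrac34s_0\}.
\end{equation}

\emph{Step 2. Choice of annuli.} Let $d=\dim A$. Fix intervals $I_0,\dots,I_d\subset[\frac\theta{4\e},\frac\theta{2\e}]$ whose lengths and mutual distances are at least $c_0/\e$. In this step and the next, $a\in Z$ and $j$ are fixed. A maximal $2r_*$-separated set $\{x_i\}\subset\Omega$ has at most $2\Lambda/\delta$ points.

Call $t\in I_j$ bad if some annulus $\{e^{-t-4}\le\mathrm{dist}(\cdot,x_i)\le e^{-t+4}\}$ contains another point $x_{i'}$, or if $u$ has energy at least $\delta^4$ on it. The bad $t$ are covered by $C_\delta$ intervals of bounded length. Remove these from $I_j$, and discard the components shorter than $\e^{-1/2}$. Shorten each remaining component at both ends by amounts between $\e^{-1/4}$ and $2\e^{-1/4}$. By the pigeonhole principle, this can be done so that $v$ has energy $o(1)$ on the end collars of logarithmic width one, around every $x_i$. We obtain at most $C_\delta$ intervals $[t_1,t_2]$, of total length at least $c_0/(2\e)$.

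For each of them, two points $x_i$ are either closer than $e^{-t_2-4}$ or farther apart than $e^{-t_1+4}$. Choose one point in each cluster, and take the annulus
$$\{e^{-t_2}\le\mathrm{dist}(\cdot,x_i)\le e^{-t_1}\},$$
with geodesic polar coordinates $(e^{-t},\vartheta)$. For one interval, the outer disks of these annuli are disjoint and the inner disks cover $\Omega$. On each annulus $\frac12e^{-t}\le r\le2e^{-t}$, and on its whole outer disk $r\le2e^{-t_1}$. Thus all the annuli are disjoint and miss $\Omega$, and each of them misses the outer disks of the smaller ones. By \eqref{grad}, $|\nabla v|\le C\delta$ in the coordinates $(t,\vartheta)$.

\emph{Step 3. Emptying the annuli.} Let $f$ be a map of bounded energy on $[t_1,t_2]\times S^1$ with $|\nabla f|\le1$. Its $\alpha$-energy on the annulus is
$$\frac12\int e^{2\e t}|\nabla f|^2\,dt\,d\vartheta+o(1).$$
This follows from $z^\alpha\le2e_\alpha(z)\le\alpha z(1+z)^\e$, from $z^\alpha\ge\e^{2\e}z-\e^2$, and from $t_2\le1/\e$. Note that $1\le e^{2\e t}\le2$.

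Let $\bar v(t)$ be the mean of $v$ over $S^1$. Let $\zeta(t)$ be a cut-off function which is $0$ at the ends and $1$ off the collars. Along the homotopy $\pi_N(v-s\zeta(v-\bar v))$, $0\le s\le1$, the weighted energy increases by at most $C\delta+o(1)$. The end map is a $C\delta$-Lipschitz curve off the collars, and we apply Lemma \ref{curve} to it. Afterwards the annulus has $\alpha$-energy $o(1)$. We empty the annuli in this way one after another. Throughout, $E_\alpha$ stays below $E_\alpha(v)+C\delta+o(1)$.

\emph{Step 4. Dependence on $a$.} If $v_a^s$ is the path of Step 3, then $\pi_N(v_a^s+v_{a'}-v_a)$ is a path with the same properties for $a'$ near $a$. We take the neighborhood of $a$ so small that this holds for all $j$, that $r_{a'}$ is within a factor $2$ of $r_a$, and that all the energies above change by at most $\e$.

Using the open stars in a fine barycentric subdivision of $A$, cover $Z$ by finitely many open sets $U$, each contained in such a neighborhood. They can be labelled by $j\in\{0,\dots,d\}$ so that sets with the same label are disjoint. On a set $U$ with label $j$, use the annuli for $I_j$, and the data $\Omega$ and $J$, of the center of its neighborhood. If two sets $U$ meet, comparison of the values of $r$ shows that their annuli together still have the disjointness properties of Step 2.

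For an annulus and $0\le\tau\le\frac12$, consider the homeomorphism of $\Sigma$ which is the identity off the outer disk, and on that disk is
\begin{equation}\label{compress}
(t,\vartheta)\mapsto\big(t-\tau\min\{t-t_1,t_2-t_1\},\ \vartheta\big).
\end{equation}
To $U$ we attach an operation in two stages. First its annuli are emptied. Then their parameters $\tau$ increase from $0$ to $\frac12$. Choose continuous functions $\zeta_U:Z\to[0,1]$ supported in $U$, with $\max_U\zeta_U=1$. At the point $a$ and time $s\in[0,1]$, perform the fraction $s\zeta_U(a)$ of each operation. The result is the map $\widehat v\circ\Theta^{-1}$. Here $\widehat v$ is $v_a$ modified on the disjoint annuli, and $\Theta$ is the composition of the maps \eqref{compress}, the smaller annuli acting first. It depends continuously on $(a,s)$ in $W^{1,2\alpha}$.

\emph{Step 5. The energy.} At most $d+1$ operations are active, so $E_\alpha(\widehat v)\le E_\alpha(v)+C\delta+o(1)$. If the singular values of $d\Theta$ at a point lie in $[\ell,K\ell]$, then after a change of variables the density of $E_\alpha(\widehat v\circ\Theta^{-1})$ is at most
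$$K\ell^2e_\alpha(z/\ell^2),\qquad z=|\nabla\widehat v|^2.$$
This is non-increasing in $\ell$. Also $e_\alpha(cz)\le c^\alpha e_\alpha(z)$ for $c\ge1$. The annuli with $\tau>0$ have been emptied, and on them $K\le3$ and $\ell\ge\frac13$. Elsewhere $K=1+o(1)$ and $\ell\ge1-o(1)$. So composition with $\Theta^{-1}$ adds at most $o(1)$ to the energy.

At $s=1$, one operation is complete. On its set $\Omega$ we have $\widehat v=v$ and $\ell\ge\ell_0=e^{c_0/(5\e)}$. Separating the cases $z\ge\ell_0^2$ and $z<\ell_0^2$, we find
$$\ell_0^2e_\alpha(z/\ell_0^2)\le(e^{-2c_0/5}+o(1))\,e_\alpha(z)+C\ell_0^2.$$
Moreover $\ell_0^2|\Omega|\le C_\delta\ell_0^2r_*^2=o(1)$. Thus the final energy is at most $E_\alpha(v)-cJ+C\delta+o(1)$, with $c=1-e^{-2c_0/5}$. By \eqref{smooth}, this is at most
$$E_\alpha(u)-\tfrac34cs_0+C\sqrt\delta+o(1).$$
Along the whole homotopy the energy is at most $E_\alpha(u)+C\sqrt\delta+o(1)$. Choose first $\delta$ and then $\e$ small.
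\end{proof}

\subsection{The energy identity}
\begin{proof}[Proof of Theorem \ref{finite}]
Let $\beta_1=\lim_{\alpha\downarrow1}\beta_\alpha$ and $\Lambda=\beta_1+1$. Let $\mathcal Q\subset\R^2$ be the set of limits of $(B(u_k),S_{\alpha_k}(u_k))$, over all sequences as in Lemma \ref{neck} with $E_{\alpha_k}(u_k)\to\beta_1$. It is compact. We write $(B,S)$ for the coordinates of $\R^2$. On $\mathcal Q$ we have $B+S\le\beta_1$, and by Lemma \ref{neck}, $S=0$ implies $B=\beta_1$. Lemma \ref{sard}, applied to $E(u_0)+\sum E(v^i)-t$, shows that the values of $B$ on $\mathcal Q$ form a null set.

Given $\delta>0$, choose $b_0\in(\beta_1-\delta,\beta_1)$ outside this null set. Then $\mathcal Q_1=\mathcal Q\cap\{B<b_0\}$ and $\mathcal Q_0=\mathcal Q\setminus\mathcal Q_1$ are compact. We have $S<\delta$ on $\mathcal Q_0$, and $S>s_0$ on $\mathcal Q_1$ for some $s_0>0$. Choose smooth compactly supported functions $\chi,\psi:\R^2\to[0,1]$ as follows. The function $\chi$ is supported in $\{S>s_0\}$, equals $1$ near $\mathcal Q_1$, and vanishes near $\mathcal Q_0$. The function $\psi$ equals $1$ on $\{0<\chi<1\}$ and vanishes near $\mathcal Q$. Put
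$$G_s=E_\alpha+s\,\psi(B,S_\alpha).$$

For small $s$, the differential of $G_s$ at each map is a multiple, close to $1$, of that of $E_\alpha+\mu E+\mu'B$ with $|\mu|+|\mu'|\le Cs$. Passing to convergent coefficients, we see that $G_s$ satisfies the Palais--Smale condition. Its minimax value $\gamma(s)$ lies in $[\beta_\alpha,\beta_\alpha+s]$. By the definition of $\mathcal Q$, there is $\eta>0$ such that, for $0\le s\le2\eta$ and $\alpha$ near $1$, every critical point of $G_s$ at level $\gamma(s)$ has $\psi(B,S_\alpha)=0$. Lemma \ref{loc}(2) then gives $\gamma'\le0$ almost everywhere. So $\gamma(2\eta)=\beta_\alpha$.

Fix $\alpha$ so close to $1$ that Lemma \ref{lowering} also applies. There are smooth families $(u_a^j)$ in $H$ with
$$E_\alpha(u_a^j)+2\eta\,\psi\big(B(u_a^j),S_\alpha(u_a^j)\big)\le\beta_\alpha+1/j.$$
Run the homotopy of Lemma \ref{lowering} up to the time $t=\chi(B(u_a^j),S_\alpha(u_a^j))$. This gives new families in $H$. Their energy is at most $\beta_\alpha+1/j-\eta$ where $0<t<1$, and at most $\beta_\alpha+1/j-c_1$ where $t=1$. So, for large $j$, their members with $E_\alpha\ge\beta_\alpha$ are unchanged and have $\chi=0$. By Lemma \ref{loc}(1), there is $u\in\K_\alpha$ with $\chi(B(u),S_\alpha(u))=0$.

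As $\alpha\to1$, these pairs $(B(u),S_\alpha(u))$ can accumulate only in $\mathcal Q_0$. Hence $\limsup m(\alpha)\le\delta$, and since $\delta$ is arbitrary, $m(\alpha)\to0$. Let $u_\alpha\in\K_\alpha$ attain $m(\alpha)$. The first assertion follows from Lemma \ref{neck}(2).

That lemma also gives $\max\omega\to1$ for $u_\alpha$, so $\e\,\partial_\alpha E_\alpha(u_\alpha)\to0$. By Lemma \ref{beta} and \eqref{S}, for $\alpha$ outside a null set every $u\in\K_\alpha$ satisfies $S_\alpha(u)\le\e\,\partial_\alpha E_\alpha(u_\alpha)$. The second assertion follows again from Lemma \ref{neck}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} C. Bayer and A. M. Roberts, Energy identity and no neck property for $\varepsilon$-harmonic and $\alpha$-harmonic maps into homogeneous target manifolds, \emph{Calc. Var. Partial Differential Equations} 65 (2026), Paper No. 57.

\bibitem{BMS} A. Bernand-Mantel, C. B. Muratov and T. M. Simon, A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $\mathbb S^2$, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 219--299.

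\bibitem{CT} J. Chen and G. Tian, Compactification of moduli space of harmonic mappings, \emph{Comment. Math. Helv.} 74 (1999), 201--237.

\bibitem{CCH} I. M. Chiswell, D. J. Collins and J. Huebschmann, Aspherical group presentations, \emph{Math. Z.} 178 (1981), 1--36.

\bibitem{DL} G. Di Matteo and T. Lamm, Energy identities, no-neck convergence and min-max constructions for $n$-harmonic maps, arXiv:2612.37362.

\bibitem{DT} W. Ding and G. Tian, Energy identity for a class of approximate harmonic maps from surfaces, \emph{Comm. Anal. Geom.} 3 (1995), 543--554.

\bibitem{DK} F. Duzaar and E. Kuwert, Minimization of conformally invariant energies in homotopy classes, \emph{Calc. Var. Partial Differential Equations} 6 (1998), 285--313.

\bibitem{GZ} R. Gao and M. Zhu, Min-max theory and existence of $H$-spheres with arbitrary codimensions, arXiv:2407.11945.

\bibitem{Gr} M. Gromov, Homotopical effects of dilatation, \emph{J. Differential Geom.} 13 (1978), 303--310.

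\bibitem{J} J. Jost, \emph{Two-dimensional geometric variational problems}, Wiley, 1991.

\bibitem{La} T. Lamm, Energy identity for approximations of harmonic maps from surfaces, \emph{Trans. Amer. Math. Soc.} 362 (2010), 4077--4097.

\bibitem{LZ} J. Li and X. Zhu, Energy identity and necklessness for a sequence of Sacks--Uhlenbeck maps to a sphere, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 103--118.

\bibitem{LW1} Y. Li and Y. Wang, A weak energy identity and the length of necks for a sequence of Sacks--Uhlenbeck $\alpha$-harmonic maps, \emph{Adv. Math.} 225 (2010), 1134--1184.

\bibitem{LW2} Y. Li and Y. Wang, A counterexample to the energy identity for sequences of $\alpha$-harmonic maps, \emph{Pacific J. Math.} 274 (2015), 107--123; arXiv:1303.2862.

\bibitem{Mo} J. D. Moore, Energy growth in minimal surface bubbles, preprint, 2007.

\bibitem{NR} A. Nabutovsky and R. Rotman, Length of geodesics and quantitative Morse theory on loop spaces, \emph{Geom. Funct. Anal.} 23 (2013), 367--414.

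\bibitem{Ri} E. Rips, Subgroups of small cancellation groups, \emph{Bull. London Math. Soc.} 14 (1982), 45--47.

\bibitem{SU} J. Sacks and K. Uhlenbeck, The existence of minimal immersions of $2$-spheres, \emph{Ann. of Math.} 113 (1981), 1--24.

\bibitem{St} M. Struwe, \emph{Variational methods}, 4th ed., Springer, 2008.

\bibitem{To} P. M. Topping, A rigidity estimate for maps from $S^2$ to $S^2$ via the harmonic map flow, \emph{Bull. London Math. Soc.} 55 (2023), 338--343.

\end{thebibliography}
\end{document}
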